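\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the rank bounds for \\ boundedly generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, from first principles, of Shusterman's theorem that if a group is a product of $m$ cyclic subgroups, then each of its finite index subgroups contains a finite index subgroup with $m$ generators. The proof consists of one inclusion between cosets and a count of coverings. It also shows that every subgroup of index $n$, normal or not, has rank at most $m+(m-1)\log_2 n$, where the original argument gave a bound of order $m^2\sqrt{n\log n}$. Examples show that the coefficient $m-1$ cannot be lowered below $m-2$.
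\end{abstract}

\section{Introduction}

Let $m$ be a positive integer. A group $G$ is called $m$-\textbf{boundedly generated} when it admits a factorization
\begin{equation} \label{BGEq}
G = \langle g_1 \rangle \cdots \langle g_m \rangle
\end{equation}
into cyclic subgroups. Polycyclic groups have such factorizations, and so do the groups $\mathrm{SL}_k(\mathbb{Z})$ with $k \geq 3$ (see \cite{CK}). We write $d(G)$ for the rank of $G$, that is, its least number of generators. For a finite index subgroup $L \leq G$, we write $\exp(G,L)$ for the least $s \geq 1$ such that $L$ contains the $s$-th powers of all elements of $G$.

Our main purpose is to give a simple proof of the following.

\begin{theorem} \label{FirstThm}
Let $L$ be a subgroup of finite index $n$ in an $m$-boundedly generated group $G$. Then $L$ has a subgroup $U$ with
\begin{equation}
d(U) \leq m \quad \text{and} \quad [G:U] \leq \min\{n, \exp(G,L)\}^m.
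\end{equation}
\end{theorem}

With the index bound $\exp(G,L)^m$, this is due to Shusterman (see \cite[Theorem 1.1, Lemma 3.1]{Sh}). The group $\mathbb{Z}^m$ shows that $m$ generators may be necessary. Fewer are needed in certain arithmetic groups: three for nonuniform arithmetic groups of higher rank, by Sharma and Venkataramana \cite{SV}, and two for $\mathrm{SL}_k(\mathbb{Z})$ with $k \geq 3$, by Meiri \cite{Me}.

One motivation for the theorem is Lackenby's rank gradient (see \cite{La}), the infimum of $(d(L)-1)/[G:L]$ over the finite index subgroups $L$ of $G$. Ab\'ert, Jaikin-Zapirain, and Nikolov conjectured in \cite{AJN} that it vanishes when $G$ is infinite, residually finite, and boundedly generated. Shusterman proved this, and showed in \cite[Theorem 1.2]{Sh} that a subgroup of index $n$ has rank at most $m+2m^2\sqrt{n\log n}$, and at most $m+m\log_2 n$ if it is normal. Since $\log_2 n \leq 2\sqrt{n\log n}$, both estimates follow from our second result.

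\begin{theorem} \label{SecThm}
Let $L$ be a subgroup of finite index $n$ in an $m$-boundedly generated group. Then
\begin{equation} \label{RankEq}
d(L) \leq m + (m-1)\log_2 n.
\end{equation}
\end{theorem}

For nonuniform lattices in simple Lie groups of higher rank, logarithmic bounds (and often slightly better ones) were obtained by Lubotzky and Slutsky \cite{LS}, using \cite{SV} and the congruence subgroup property.

We keep the plan of \cite{Sh}, which is to cover $G$ by cosets of subgroups of $L$ of rank at most $m$, and then to find a subgroup of small index among them. The simplification lies in how the two steps are carried out.

In \cite{Sh}, the covering is obtained by fixing one exponent for all of $G$, splitting \eqref{BGEq} according to a vector of residues, and rewriting each piece as a translate of a product of conjugates of cyclic subgroups. We instead let each coset choose its own exponent, and the single inclusion \eqref{StepEq} takes the place of the rewriting. These exponents never exceed $n$. Hence the rank bound no longer requires the permutation image of $G$, Landau's function, Massias's estimate \cite{Ma} for that function, or a separate case for normal subgroups.

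For the second step, \cite{Sh} quotes a lemma of B.~H.~Neumann \cite[Lemma 4.1]{Ne}: if $r$ cosets cover a group, then one of their subgroups has index at most $r$. Its usual proof consists of an induction on the number of subgroups, an argument discarding the cosets of infinite index, and a density count. We observe instead that there are only finitely many smallest coverings by cosets of the given subgroups, and that $G$ permutes them. Finiteness of the index is then immediate, and double counting gives the bound. Our proofs therefore quote no results.

In Section \ref{SecLB} we show that \eqref{RankEq} is nearly optimal as a bound in terms of $m$ and $n$.

\section{Preliminaries}

All cosets are right cosets. A coset $C = Ux$ determines its subgroup, as $U = CC^{-1}$, and the only coset of $U$ containing an element $y$ is $Uy$. We need two standard facts, both of which are also used in \cite{Sh}.

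\begin{proposition} \label{PowerProp}
If $[G:L] = n < \infty$ and $a \in G$, then $a^k \in L$ for some $1 \leq k \leq n$.
\end{proposition}

\begin{proof}
Two of the cosets $L, La, \dots, La^n$ coincide.
\end{proof}

\begin{proposition} \label{DoubleProp}
If $[L:U] < \infty$, then $d(L) \leq d(U) + \log_2 [L:U]$.
\end{proposition}

\begin{proof}
Starting from $U$, keep adjoining an element of $L$ that has not yet been generated. Each step divides the index in $L$ by at least $2$.
\end{proof}

\section{Main lemma}

We first record where the ingredients of the proof come from. The use of a coset covering is taken from \cite[Section 3]{Sh}, where its earlier appearances in bounded generation are listed. An induction absorbing one factor of a product at a time occurs, for a different purpose, in \cite[Corollary 4.1]{Sh2}.

The last two paragraphs of the proof amount to a direct proof of Neumann's lemma. The estimate \eqref{FiniteEq} is the classical branching bound for the number of smallest transversals of a hypergraph, which goes back to Erd\H{o}s and Lov\'asz \cite{EL} and to Gy\'arf\'as \cite{Gy}. We do not know of an earlier derivation of Neumann's lemma from that bound. A proof of the lemma by random walks, for finitely generated groups, is given in \cite[Section 4.2]{LdS}, and other bounds for coset coverings can be found in \cite{Sa} and \cite{To}.

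\begin{lemma} \label{MainLem}
Let $G = \langle g_1 \rangle \cdots \langle g_m \rangle$, let $L \leq G$, and let $e$ be a positive integer such that for every $a \in G$, at least one of $a, a^2, \dots, a^e$ lies in $L$. Then $L$ has a subgroup $U$ with $d(U) \leq m$ and $[G:U] \leq e^m$.
\end{lemma}

\begin{proof}
Given $U \leq L$ and $x,g \in G$, choose $1 \leq k \leq e$ with $(xgx^{-1})^k \in L$, and put $V = \langle U, xg^kx^{-1} \rangle \leq L$. Then $Vxg^k = Vx$, so
\begin{equation} \label{StepEq}
Ux\langle g \rangle \subseteq Vx \cup Vxg \cup \dots \cup Vxg^{k-1}.
\end{equation}
Start with the coset $\{1\}$, and multiply on the right by $\langle g_1 \rangle, \dots, \langle g_m \rangle$ in turn, each time applying \eqref{StepEq} to every coset at hand. Each round adds one generator to the subgroups, and multiplies the number of cosets by at most $e$. Thus $G$ is covered by at most $e^m$ cosets of subgroups of $L$ of rank at most $m$. Let $\mathcal{U}$ be the finite set of these subgroups.

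Let $r \leq e^m$ be the least number of cosets of members of $\mathcal{U}$ needed to cover $G$, and let $\Omega$ be the set of all coverings of $G$ by $r$ such cosets. For each collection of fewer than $r$ such cosets, fix an element $y \in G$ that it misses. A covering in $\Omega$ which includes this collection must also include one of the cosets $Uy$ with $U \in \mathcal{U}$. So every member of $\Omega$ can be built from the empty collection in $r$ steps, with $|\mathcal{U}|$ options at each step, and
\begin{equation} \label{FiniteEq}
1 \leq |\Omega| \leq |\mathcal{U}|^r.
\end{equation}

Right multiplication by $G$ permutes $\Omega$, so all cosets of a given $U \in \mathcal{U}$ occur in the same number $c_U$ of coverings in $\Omega$. Every covering has a coset containing $1$, which is itself a member of $\mathcal{U}$, so $|\Omega| \leq \sum_U c_U$. Counting the pairs formed by a covering in $\Omega$ and one of its cosets, we get
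\begin{equation} \label{CountEq}
\sum_{U :\, c_U > 0} c_U \, [G:U] \;=\; r\,|\Omega| \;\leq\; r \sum_{U :\, c_U > 0} c_U.
\end{equation}
By \eqref{FiniteEq} the right hand side is finite and positive. Hence $[G:U] \leq r \leq e^m$ for some $U \in \mathcal{U}$.
\end{proof}

Both theorems follow.

\begin{proof}[Proof of Theorems \ref{FirstThm} and \ref{SecThm}]
The hypothesis of Lemma \ref{MainLem} holds for $e = n$ by Proposition \ref{PowerProp}, and for $e = \exp(G,L)$ by definition. The smaller of these values gives Theorem \ref{FirstThm}. The resulting subgroup $U$ satisfies $[L:U] = [G:U]/n \leq n^{m-1}$, so Proposition \ref{DoubleProp} gives $d(L) \leq m + (m-1)\log_2 n$.
\end{proof}

\section{Lower bound} \label{SecLB}

We now show that the coefficient $m-1$ in \eqref{RankEq} cannot be replaced by a number smaller than $m-2$, even for normal subgroups. Nothing above depends on this section. We use affine groups over finite fields, a familiar source of boundedly generated groups with subgroups of large rank; our only task is to count the cyclic factors.

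Fix $m \geq 3$, and let $q \geq m$ be a power of $2$. Let $G$ be the group of all maps $w \mapsto \lambda w + b$ of $W = \mathbb{F}_q^{m-2}$, where $\lambda \in \mathbb{F}_q^*$ and $b \in W$. The translations form an elementary abelian normal subgroup $L$ of order $q^{m-2}$ and index $n = q-1$, so
\begin{equation} \label{LowerEq}
d(L) = (m-2)\log_2(n+1).
\end{equation}
As $q$ can be arbitrarily large, it suffices to check that $G$ is $m$-boundedly generated.

Let $v_2, \dots, v_{m-1}$ be a basis of $W$, and set $v_1 = v_m = 0$. The stabilizer $T_i$ of $v_i$ consists of the maps $w \mapsto \alpha w + (1-\alpha)v_i$ with $\alpha \in \mathbb{F}_q^*$, so it is cyclic. Given $\mu_0 = 1$ and $\mu_1, \dots, \mu_m \in \mathbb{F}_q^*$, let $t_i \in T_i$ be the map with $\alpha = \mu_i/\mu_{i-1}$. Composing these maps, we find that
\begin{equation} \label{ComposeEq}
(t_1 \circ \dots \circ t_m)(w) = \mu_m w + \sum_{i=2}^{m-1} (\mu_{i-1} - \mu_i)v_i.
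\end{equation}
To obtain a prescribed map $w \mapsto \lambda w + \sum_{i=2}^{m-1} b_iv_i$, take
\begin{equation}
\mu_m = \lambda, \qquad \mu_i = \mu_1 - (b_2 + \dots + b_i) \quad (2 \leq i \leq m-1).
\end{equation}
The requirement that $\mu_1, \dots, \mu_{m-1}$ be nonzero excludes at most $m-1 < q$ values of $\mu_1 \in \mathbb{F}_q$, so it can be met. Therefore $G = T_1 \cdots T_m$.

In these examples $G$ varies with $n$. The fixed group $\mathrm{SL}_4(\mathbb{Z})$ has subgroups of arbitrarily large index $n$ whose rank is at least a positive constant times $\log n/\log\log n$ (see \cite[Section 4]{Sh}). We do not decide whether a fixed boundedly generated group can attain the order $\log n$.

\begin{thebibliography}{99}

\bibitem{AJN} M. Ab\'ert, A. Jaikin-Zapirain, N. Nikolov, \emph{The rank gradient from a combinatorial viewpoint}, Groups Geom. Dyn. 5 (2011), 213--230.

\bibitem{CK} D. Carter, G. Keller, \emph{Bounded elementary generation of $\mathrm{SL}_n(\mathcal{O})$}, Amer. J. Math. 105 (1983), 673--687.

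\bibitem{EL} P. Erd\H{o}s, L. Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, in Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 609--627.

\bibitem{Gy} A. Gy\'arf\'as, \emph{Partition covers and blocking sets in hypergraphs} (in Hungarian), MTA SZTAKI Tanulm\'anyok 71, Budapest, 1977.

\bibitem{La} M. Lackenby, \emph{Expanders, rank and graphs of groups}, Israel J. Math. 146 (2005), 357--370.

\bibitem{LdS} P.-H. Leemann, M. de la Salle, \emph{Cayley graphs with few automorphisms: the case of infinite groups}, arXiv:2010.06020.

\bibitem{LS} A. Lubotzky, R. Slutsky, \emph{On the asymptotic number of generators of high rank arithmetic lattices}, arXiv:2101.07227.

\bibitem{Ma} J.-P. Massias, \emph{Majoration explicite de l'ordre maximum d'un \'el\'ement du groupe sym\'etrique}, Ann. Fac. Sci. Toulouse Math. (5) 6 (1984), 269--281.

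\bibitem{Me} C. Meiri, \emph{Generating pairs for finite index subgroups of $\mathrm{SL}_n(\mathbb{Z})$}, J. Algebra 470 (2017), 420--424.

\bibitem{Ne} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{Sa} B. Sambale, \emph{On the complement of a union of cosets}, arXiv:2609.09052.

\bibitem{SV} R. Sharma, T. N. Venkataramana, \emph{Generations for arithmetic groups}, Geom. Dedicata 114 (2005), 103--146.

\bibitem{Sh} M. Shusterman, \emph{Ranks of subgroups in boundedly generated groups}, arXiv:1510.05904.

\bibitem{Sh2} M. Shusterman, \emph{Groups with positive rank gradient and their actions}, arXiv:1602.00144.

\bibitem{To} M. J. Tomkinson, \emph{Groups covered by finitely many cosets or subgroups}, Comm. Algebra 15 (1987), 845--859.

\end{thebibliography}

\end{document}
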